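\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Uc}{\mathcal U}
\newcommand{\arw}{\longrightarrow}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{The generalized roof $F(1,2,n)$: quadrics and an explicit derived embedding}
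\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A general hyperplane section of the flag variety $F(1,2,n)$ determines a finite set $Y_1\subset\PP^{n-1}$ and a Fano variety $Y_2\subset G(2,n)$. Fatighenti, Kapustka, Mongardi and Rampazzo proved that $D^b(Y_1)$ embeds in $D^b(Y_2)$. We give a short geometric proof with an explicit functor. The lines of $Y_2$ through a point of $Y_1$ form a quadric of middle dimension, and the ideal sheaves of these quadrics are exceptional and pairwise orthogonal.
\end{abstract}

\maketitle

\subsection*{Keywords}
14F08 derived categories; 14J45 Fano varieties; 14M15 Grassmannians and flag manifolds.

\section{Introduction}

A hyperplane section of a variety with two projective bundle structures singles out a subvariety of each base, namely the locus over which it contains the whole fiber. The derived categories of these two subvarieties are expected to be closely related. For the generalized roof $F(1,2,n)$ they are a finite set $Y_1\subset\PP^{n-1}$ and a Fano variety $Y_2\subset G(2,n)$ of dimension $2n-6$, and the main theorem of Fatighenti, Kapustka, Mongardi and Rampazzo \cite[Theorem 4.25]{fkmr} provides a fully faithful functor $D^b(Y_1)\to D^b(Y_2)$.

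In this paper we prove that theorem directly, for every $n\geq 3$, by showing that the ideal sheaf of the point--line incidence in $Y_1\times Y_2$ is the kernel of such a functor (Theorem \ref{thm:main}). The only generality assumption is that $Y_1$ and $Y_2$ are smooth of the expected dimension.

\subsubsection*{Quadrics and their ideal sheaves}
To embed the derived category of a finite set is to give one exceptional object for each point, with no extensions of any degree between different objects. For $p\in Y_1$, the lines of $Y_2$ through $p$ form a quadric $Z_p$ of dimension $n-3$, and our objects are the ideal sheaves of these quadrics. They are orthogonal because any two quadrics meet transversally in one point, the line joining the corresponding points of $Y_1$, and their normal bundles have trivial determinant. They are exceptional because the intermediate exterior powers of the normal bundles have no cohomology, which follows from one short exact sequence on $\PP^{n-2}$.

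\subsubsection*{Relation with earlier work}
We know of two earlier proofs. The one in \cite{fkmr} constructs a non-abelian gauged linear sigma model and a window category, establishes Ext-vanishing in both phases, and passes through $B$-branes and Kn\"orrer periodicity. The one by Rampazzo \cite[Theorem 1.3]{rampazzo} simplifies the ``chess game'' used by Leung and Xie \cite{leungxie} for the associated flip. It starts from the Cayley trick and a full exceptional collection on $G(2,n)$, and performs a sequence of mutations which depends on the parity of $n$. The argument below needs none of this machinery and no result of those papers. Its tools are Koszul complexes, Bott's formula on projective space, and the acyclicity of two bundles on $G(2,n)$.

The idea of taking the ideal sheaf of an incidence correspondence as a kernel is borrowed from Borisov and C\u ald\u araru \cite{bc}, who used it for the Pfaffian--Grassmannian equivalence. Testing exceptionality on the exterior powers of a normal bundle is a standard device, see for instance \cite[Section 2]{kuznetsov}. For $n=4$ our objects are well-known line bundles on the quintic del Pezzo surface \cite{karpovnogin}, see Remark \ref{rem:examples}.

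\section{Construction}

All schemes are defined over $\CC$, and zero loci and intersections carry their scheme structure. A sheaf is \emph{acyclic} if all its cohomology groups vanish, including $H^0$. Fix a vector space $V$ of dimension $n\geq 3$ and put $m:=n-3$. We write $\PP(V)=G(1,V)$, and we denote by $\Uc$ and $\Qc$ the tautological subbundle and quotient bundle of a Grassmannian.

\subsection{The pair associated to a section}
Consider the two projections
\[
\begin{tikzcd}[column sep=tiny]
& F(1,2,V)\ar[swap]{dl}{h_1}\ar{dr}{h_2} & \\
\PP(V) & & G(2,V)
\end{tikzcd}
\]
and a section $S$ of $\Oc(1,1)=h_1^*\Oc(1)\otimes h_2^*\Oc(1)$. Its pushforwards are sections of $h_{1*}\Oc(1,1)=\Qc^\vee(2)$ and $h_{2*}\Oc(1,1)=\Uc^\vee(1)\simeq\Uc(2)$. Set $Y_i:=Z(h_{i*}S)$.

\emph{Throughout the paper we assume that $Y_1$ and $Y_2$ are smooth of the expected dimensions $0$ and $2m$.} Both bundles are globally generated, so this holds for a general $S$ by Bertini's theorem. By the Euler sequence, $\Qc^\vee(2)$ has total Chern class $(1+2H)^n/(1+3H)$, where $H$ is the hyperplane class. Hence, as in \cite[Section 2]{rampazzo},
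\begin{equation}\label{eq:count}
\#Y_1=\sum_{j=0}^{n-1}\binom nj 2^j(-3)^{n-1-j}=\frac{2^n-(-1)^n}{3}\geq 3.
\end{equation}

By the Borel--Weil theorem, $H^0(\Oc(1,1))$ is a quotient of $V^\vee\otimes\wedge^2V^\vee$. We can therefore represent $S$ by a trilinear form $s$ on $V$, alternating in the last two arguments. The equations of the two varieties are then
\begin{equation}\label{eq:equations}
Y_1=\{\langle x\rangle : s(x,x,-)=0\},\qquad
Y_2=\{\langle x,y\rangle : s(x,x,y)=s(y,x,y)=0\}.
\end{equation}

\subsection{One quadric for each point}
We use the same letter for a point of $Y_1$ and for a vector representing it.

\begin{definition}
For $p\in Y_1$, let $P_p\subset G(2,V)$ be the projective space of $2$-planes containing $p$. We set $Z_p:=P_p\cap Y_2$, and we denote by $\Ic_p\subset\Oc_{Y_2}$ the ideal sheaf of $Z_p$.
\end{definition}

Given $p\in Y_1$, choose a splitting $V=\langle p\rangle\oplus W$. The map $w\mapsto\langle p,w\rangle$ identifies $\PP(W)\simeq\PP^{m+1}$ with $P_p$. Define a bilinear form and a quadratic form on $W$ by
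\[
b(u,w):=s(u,p,w)+s(p,u,w),\qquad q(w):=b(w,w)=s(w,p,w).
\]
Since $s(p,p,-)=0$, for $u,w\in W$ we have
\begin{equation}\label{eq:expansion}
s(p+u,p+u,w)=b(u,w)+s(u,u,w).
\end{equation}

\begin{lemma}\label{lem:quadrics}
The form $b$ is nondegenerate, the form $q$ is nonzero, and $Z_p$ is the quadric $\{q=0\}\subset P_p$. If $p'\in Y_1$ is different from $p$, then $Z_p$ and $Z_{p'}$ meet in a single point, at which they are smooth and transverse in $Y_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:expansion}, the tangent space of $Y_1$ at $p$ is $\{u\in W: b(u,-)=0\}$. It is zero, so $b$ is nondegenerate. The two equations of $Y_2$ restrict on $P_p$ to $s(p,p,w)=0$ and $s(w,p,w)=q(w)$. Thus $Z_p$ is cut out by $q$, and in particular it has dimension at least $m$ at each of its points.

The only point of $P_p\cap P_{p'}$ is $\ell=\langle p,p'\rangle$. It belongs to $Y_2$, because $s(p,p,p')=0$ and $s(p',p,p')=-s(p',p',p)=0$. Inside $T_\ell G(2,V)=\operatorname{Hom}(\ell,V/\ell)$, the tangent spaces of $P_p$ and $P_{p'}$ consist of the maps killing $p$ and $p'$ respectively, so they intersect in zero. Therefore
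\[
T_\ell Z_p\oplus T_\ell Z_{p'}\subset T_\ell Y_2 .
\]
Each summand has dimension at least $m$, while $\dim T_\ell Y_2=2m$. Hence both have dimension $m$, which gives smoothness and transversality at $\ell$. It also gives $Z_p\neq P_p$, that is, $q\neq0$.
\end{proof}

\subsection{The normal bundle}\label{subsection:normal}
Fix $p\in Y_1$ and write $P$, $Z$, $\Ic$ for $P_p$, $Z_p$, $\Ic_p$. The quadric $Z$ is allowed to be singular. Let
\[
\Tc:=\Qc|_P=(W\otimes\Oc_P)/\Oc_P(-1).
\]
This bundle has rank $m+1$, determinant $\Oc_P(1)$ and dual $\Omega_P(1)$.

Consider the map $W\otimes\Oc_P\to\Oc_P(1)$ given by $u\mapsto b(u,-)$. Since $b$ is nondegenerate, the Euler sequence shows that it is surjective with kernel $\Omega_P(1)$. On the subbundle $\Oc_P(-1)$ it is multiplication by $q$, which is an isomorphism onto the kernel of $\Oc_P(1)\to\Oc_Z(1)$. Passing to the quotients, we obtain an exact sequence
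\begin{equation}\label{eq:modification}
0\arw\Kc\arw\Tc\xrightarrow{\ \gamma\ }\Oc_Z(1)\arw0,\qquad \Kc\simeq\Omega_P(1).
\end{equation}

\begin{lemma}\label{lem:normal}
The embedding $Z\subset Y_2$ is regular of codimension $m$, with normal bundle
\[
\Nc\simeq\ker\bigl(\gamma|_Z:\Tc|_Z\arw\Oc_Z(1)\bigr).
\]
In particular, $\det\Nc\simeq\Oc_Z$.
\end{lemma}

\begin{proof}
The vector $p$ defines a section of $\Qc$ with zero locus $P$. Pairing with this section gives a surjection $\Qc^\vee|_{Y_2}\to\Ic$, hence a surjection $c:\Tc^\vee|_Z\to\Ic/\Ic^2$. We claim that $c$ kills the line subbundle dual to $\gamma|_Z$, which at the point $\langle p,w\rangle$ is spanned by $b(-,w)$.

Near a point of $Z$, the bundle $\Uc|_{Y_2}$ has a frame $(p+u,w)$, where $u$ and $w$ are $W$-valued functions and the coordinates of $u$ lie in $\Ic$. In $\Qc$ we have $p=-u$, so $c$ sends $b(-,w)$ to the class of $-b(u,w)$. The left hand side of \eqref{eq:expansion} vanishes on $Y_2$, so $-b(u,w)=s(u,u,w)\in\Ic^2$. This proves the claim.

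Thus $\Ic/\Ic^2$ is a quotient of the rank $m$ bundle $(\ker\gamma|_Z)^\vee$, and by Nakayama's lemma $\Ic$ is generated by $m$ elements near each point of $Z$. They form a regular sequence, because $Z$ has pure codimension $m$ in the smooth scheme $Y_2$. Hence $\Ic/\Ic^2$ is locally free of rank $m$, and the quotient map is an isomorphism. Finally, $\det\Nc\simeq\det\Tc|_Z\otimes\Oc_Z(-1)\simeq\Oc_Z$.
\end{proof}

\section{Derived embedding and ideal sheaves}

\subsection{Setup and strategy}
Until Section \ref{subsection:embedding} we suppose $n\geq4$, that is, $m\geq1$. All Ext groups and sheaves are taken on $Y_2$. We first replace $\Ic_p$ by $\Oc_{Z_p}$ in the first argument of $\Ext^\bullet(\Ic_p,\Ic_{p'})$, so that the rest of the computation takes place on a quadric.

\begin{lemma}\label{lem:reduction}
For all $p,p'\in Y_1$ and all $j$, one has $H^\bullet(\Oc_{Z_p})=\CC$ and
\[
\Ext^j(\Ic_p,\Ic_{p'})\simeq\Ext^{j+1}(\Oc_{Z_p},\Ic_{p'}).
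\]
\end{lemma}

\begin{proof}
The first statement holds because $\Oc(-2)$ is acyclic on $\PP^{m+1}$. Next, consider the Koszul resolution on $G(2,V)$:
\[
0\arw\Oc(-3)\arw\Uc(-1)\arw\Oc\arw\Oc_{Y_2}\arw0.
\]
By Bott's theorem \cite{bott}, the Schur power of $\Uc^\vee$ of weight $(\lambda_1,\lambda_2)$ is acyclic whenever the sequence $(\lambda_1+n-1,\lambda_2+n-2,n-3,\dots,0)$ has a repeated entry. The bundles $\Oc(-3)$ and $\Uc(-1)$ have weights $(-3,-3)$ and $(-1,-2)$, and in both cases the entry $n-4$ is repeated. Hence $H^\bullet(\Oc_{Y_2})=\CC$, and the restriction to $H^\bullet(\Oc_{Z_{p'}})$ is an isomorphism. So $\Ic_{p'}$ is acyclic, and we conclude by applying $\Ext^\bullet(-,\Ic_{p'})$ to $0\to\Ic_p\to\Oc_{Y_2}\to\Oc_{Z_p}\to0$.
\end{proof}

We now fix $p$ and return to the notation of Section \ref{subsection:normal}. We will use the spectral sequence
\begin{equation}\label{eq:localtoglobal}
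H^i\bigl(\sExt^j(\Oc_Z,\Ic_{p'})\bigr)\Longrightarrow\Ext^{i+j}(\Oc_Z,\Ic_{p'}).
\end{equation}
By Lemma \ref{lem:normal}, $\Oc_Z$ is locally resolved by the Koszul complex of $m$ equations. This has the following standard consequences for a coherent sheaf $\Fc$ on $Y_2$ (see \cite[Section III.7]{hartshorne}):
\begin{enumerate}
\item[(a)] $\sExt^m(\Oc_Z,\Fc)\simeq\Fc|_Z\otimes\det\Nc\simeq\Fc|_Z$, functorially in $\Fc$;
\item[(b)] $\sExt^j(\Oc_Z,\Fc)=0$ for $j\neq m$, if the equations form an $\Fc$-regular sequence at each point of $Z\cap\operatorname{Supp}\Fc$;
\item[(c)] $\sExt^j(\Oc_Z,\Oc_Z)\simeq\wedge^j\Nc$ for all $j$.
\end{enumerate}

\subsection{Two different points: orthogonality}

\begin{proposition}\label{prop:orthogonal}
If $p\neq p'$, then $\Ext^\bullet(\Ic_p,\Ic_{p'})=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:quadrics}, $Z\cap Z_{p'}$ is a reduced point $\ell$, and the equations of $Z$ restrict to local coordinates of $Z_{p'}$ at $\ell$. Thus (b) applies to both $\Oc_{Y_2}$ and $\Oc_{Z_{p'}}$. By (a), the map $\sExt^m(\Oc_Z,\Oc_{Y_2})\to\sExt^m(\Oc_Z,\Oc_{Z_{p'}})$ is the surjection $\Oc_Z\to\Oc_\ell$. The long exact sequence associated to $0\to\Ic_{p'}\to\Oc_{Y_2}\to\Oc_{Z_{p'}}\to0$ then gives
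\[
\sExt^j(\Oc_Z,\Ic_{p'})\simeq
\begin{cases}
\ker(\Oc_Z\to\Oc_\ell) & \text{if } j=m,\\
0 & \text{otherwise.}
\end{cases}
\]
This kernel is acyclic, since $H^\bullet(\Oc_Z)=\CC$. The statement follows from \eqref{eq:localtoglobal} and Lemma \ref{lem:reduction}.
\end{proof}

\subsection{A single point: exceptionality}

\begin{proposition}\label{prop:exceptional}
One has $\Ext^\bullet(\Ic_p,\Ic_p)=\CC$, concentrated in degree zero.
\end{proposition}

\begin{proof}
The map $\sExt^j(\Oc_Z,\Oc_{Y_2})\to\sExt^j(\Oc_Z,\Oc_Z)$ is an isomorphism for $j=m$ by (a), and its source is zero for $j\neq m$ by (b). In view of (c), the long exact sequence now gives
\[
\sExt^{j+1}(\Oc_Z,\Ic_p)\simeq
\begin{cases}
\wedge^j\Nc & \text{if } 0\leq j<m,\\
0 & \text{otherwise.}
\end{cases}
\]
For $0<j<m$ these sheaves are acyclic by Lemma \ref{lem:vanishing} below. The only nonzero term of \eqref{eq:localtoglobal} is therefore $H^0(\sExt^1(\Oc_Z,\Ic_p))=H^0(\Oc_Z)=\CC$, and Lemma \ref{lem:reduction} completes the proof.
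\end{proof}

\begin{lemma}\label{lem:vanishing}
The bundle $\wedge^j\Nc$ is acyclic for $0<j<m$.
\end{lemma}

\begin{proof}
Contraction with the map $\gamma$ of \eqref{eq:modification} is a morphism $\wedge^{j+1}\Tc\to\wedge^j\Tc\otimes\Oc_Z(1)$. We claim that its kernel is $\wedge^{j+1}\Kc$ and its image is $\wedge^j\Nc\otimes\Oc_Z(1)$. Away from $Z$ this is clear. Near a point of $Z$, choose a frame $e_0,\dots,e_m$ of $\Tc$ such that $\gamma(e_0)$ generates $\Oc_Z(1)$ and $\gamma(e_i)=0$ for $i>0$. Then $qe_0,e_1,\dots,e_m$ is a frame of $\Kc$, and $e_1,\dots,e_m$ restrict to a frame of $\Nc$ by Lemma \ref{lem:normal}. The contraction kills the wedge monomials without $e_0$, and sends $e_0\wedge e_J$ to $e_J\otimes\gamma(e_0)$ for $J\subset\{1,\dots,m\}$. The claim follows.

Now $\wedge^{j+1}\Kc\simeq\Omega_P^{j+1}(j+1)$ and $\wedge^{j+1}\Tc\simeq\wedge^{m-j}\Tc^\vee\otimes\det\Tc\simeq\Omega_P^{m-j}(m-j+1)$. Twisting by $\Oc_P(-1)$, we obtain the exact sequence
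\[
0\arw\Omega_P^{j+1}(j)\arw\Omega_P^{m-j}(m-j)\arw\wedge^j\Nc\arw0.
\]
By Bott's formula \cite{bott}, the bundle $\Omega^a(t)$ on a projective space is acyclic for $1\leq t\leq a$. For $0<j<m$ this applies to the first two terms.
\end{proof}

\subsection{The embedding}\label{subsection:embedding}
The incidence scheme $\{(p,\ell):p\in\ell\}\subset Y_1\times Y_2$ is the disjoint union of the quadrics $\{p\}\times Z_p$. The Fourier--Mukai functor defined by its ideal sheaf is
\[
\Phi:D^b(Y_1)\arw D^b(Y_2),\qquad \Phi(E)=\bigoplus_{p\in Y_1}E_p\otimes_\CC\Ic_p .
\]

\begin{theorem}\label{thm:main}
Let $n\geq3$, and let $S\in H^0(F(1,2,n),\Oc(1,1))$ be such that $Y_1=Z(h_{1*}S)$ and $Y_2=Z(h_{2*}S)$ are smooth of the expected dimension, as is the case for a general $S$. Then $\Phi:D^b(Y_1)\to D^b(Y_2)$ is fully faithful.
\end{theorem}

\begin{proof}
Every object of $D^b(Y_1)$ is a finite direct sum of shifts of the sheaves $\Oc_p$, and $\Phi(\Oc_p)=\Ic_p$. So it suffices to know that the $\Ic_p$ are exceptional and pairwise orthogonal. For $n\geq4$ this was shown in Propositions \ref{prop:orthogonal} and \ref{prop:exceptional}.

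For $n=3$, the isomorphism $G(2,V)\simeq\PP(V^\vee)$ turns $\Uc(2)$ into $\Qc^\vee(2)$, so by \eqref{eq:count} both $Y_1$ and $Y_2$ consist of three reduced points. By Lemma \ref{lem:quadrics}, the $Z_p$ are three distinct two-point subsets of $Y_2$. Hence the $\Ic_p$ are the structure sheaves of the three points of $Y_2$.
\end{proof}

\begin{remark}
In \cite[Theorem 4.25]{fkmr} the result is stated for $F(n-2,n-1,n)$. Taking annihilators gives an isomorphism $F(n-2,n-1,V^\vee)\simeq F(1,2,V)$ which preserves $\Oc(1,1)$ and exchanges the indices $1$ and $2$. The embedding asserted there is thus given by Theorem \ref{thm:main}.
\end{remark}

\begin{remark}\label{rem:examples}
For $n=4$, the variety $Y_2$ is a del Pezzo surface of degree five and the $Z_p$ are five conics, one from each pencil. Up to duality and twist, the line bundles $\Ic_p=\Oc(-Z_p)$ form the block of length five in the three-block collection of Karpov and Nogin \cite{karpovnogin}. For $n=5$ one finds $11$ quadric surfaces in a fourfold, and for $n=6$ one finds $21$ quadric threefolds in a sixfold.
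\end{remark}

\begin{remark}
The earlier proofs yield further results along the way: \cite{fkmr} also gives an embedding for the total spaces of two vector bundles, while \cite{rampazzo} works over a base and describes the semiorthogonal complement. We do not reprove these results, and we do not claim that $\Phi$ is isomorphic to either of the functors constructed there.
\end{remark}

\end{document}
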